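\documentclass{article}

\usepackage[english]{babel}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[all]{xy}
\usepackage{hyperref}

\title{An arithmetic injectivity criterion for the cohomology of Lie groups made discrete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{keylemma}[theorem]{Key Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\newtheoremstyle{numbered}{}{}{\normalfont}{}{\scshape}{.}{.5em}{\thmnumber{#2}}
\theoremstyle{numbered}
\newtheorem{para}[theorem]{}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ralg}{\mathbb{R}_{\mathrm{alg}}}
\newcommand{\fg}{\mathfrak{g}}
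\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\maketitle

{\footnotesize {\em 2020 Mathematics Subject Classification:} 22E41, 57R32, 17B56, 52C23}

{\footnotesize {\em Keywords:} continuous cohomology, Lie groups made discrete, secondary characteristic classes, fields of definition, Delone sets}

\section*{Abstract}

The continuous cohomology of a unimodular real algebraic group injects into the cohomology of the underlying discrete group if and only if its Lie algebra is defined over a number field. The same criterion decides whether all characteristic classes of its Maurer--Cartan forms are non-trivial. Among arbitrary unimodular Lie algebras only countably many have the latter property, and the first failures occur in dimension four.

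\section{Introduction}

Let $G$ be a connected Lie group, $\fg$ its Lie algebra, $K$ a maximal compact subgroup, and $G^\delta$ the group $G$ with the discrete topology. A {\em $\fg$-structure} on a manifold $M$ is a form $\omega\in\Omega^1(M,\fg)$ with $\dd\omega+\frac12[\omega,\omega]=0$. These structures are classified by the homotopy fibre $B\overline G$ of $BG^\delta\to BG$. With real coefficients, there is a commutative square
\[ \xymatrix{ H^\bullet_c(G) \ar[r]^-{\iota_G} \ar[d] & H^\bullet(G^\delta) \ar[d] \\
H^\bullet(\fg) \ar[r]^-{\chi_\fg} & H^\bullet(B\overline G). } \]
Here $H_c^\bullet(G)$ is continuous cohomology, which equals $H^\bullet(\fg,K)$ by van Est's theorem. The map $\iota_G$ forgets continuity. The characteristic homomorphism $\chi_\fg$ substitutes a $\fg$-structure into a Lie algebra cocycle. Its kernel consists of the classes which give an exact form for every $\fg$-structure on every manifold. If $G$ is contractible, the two rows coincide.

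A basic problem in the theory of secondary characteristic classes is whether the classes constructed in this way are really non-trivial (see \cite{BH72,Hae79,Sta78} and \cite[Chapter 3]{Fuk86} for the background). In finite dimension it reads:

\begin{question}\label{QMAIN}
Is $\chi_\fg$ injective for every real Lie algebra $\fg$? Is $\iota_G$ injective for every linear or simply connected Lie group $G$?\footnote{For $\iota_G$ some restriction is needed to exclude the following easy example. Let $j:\R\to T^2$ be a dense one-parameter subgroup and let $G$ be the central extension of $\R^2$ by $T^2$ with cocycle $j\circ\det$. The map $j$ has a discontinuous additive left inverse, so the generator $\det$ of $H^2_c(G)=H^2_c(\R^2)$ dies on $G^\delta$. This says nothing about $\chi_\fg$, which is injective here.}
\end{question}

The classical positive answers come from cocompact lattices. They cover semisimple groups, by Borel \cite{Bor63} (cf.\ \cite{Mil83}), and nilpotent groups with rational structure constants, by Malcev and Nomizu \cite{Nom54}. We know of no earlier finite-dimensional Lie algebra for which $\chi_\fg$ was shown to have a kernel.

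We answer both parts of Question~\ref{QMAIN} in the negative. For unimodular algebraic groups we determine exactly when injectivity holds. Say that $\fg$ is {\em defined over a number field} if it has a basis with algebraic structure constants. If $G$ is unimodular, the invariant volume forms of $G$ and of $G/K$ define non-zero classes in $H^\bullet(\fg)$ and $H_c^\bullet(G)$, which we call the {\em volume classes}. The main result (proved on page~\pageref{PROOFMAIN}) is:

\begin{theorem}[Injectivity criterion]\label{THMMAIN}
Let $G$ be the identity component of a real linear algebraic group, and consider the following conditions.
\begin{enumerate}
\item $\fg$ is defined over a number field.
\item $\iota_G$ is injective.
\item $\chi_\fg$ is injective.
\end{enumerate}
Condition 1 implies Conditions 2 and 3. If $G$ is unimodular, the three conditions are equivalent, and when they fail both $\iota_G$ and $\chi_\fg$ annihilate the volume class.
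\end{theorem}

This applies to all nilpotent Lie algebras. For example, let $\lambda\in\R$ and consider the following system for seven $1$-forms, with indices modulo $3$:
\begin{equation}\label{EQSEVEN}
\begin{gathered}
\dd\alpha_i=0,\qquad \dd\beta_i=\alpha_{i+1}\wedge\alpha_{i+2},\\
\dd\gamma=\alpha_1\wedge\beta_1+\lambda\,\alpha_2\wedge\beta_2-(1+\lambda)\,\alpha_3\wedge\beta_3 .
\end{gathered}
\end{equation}
There is a closed oriented $7$-manifold carrying a solution for which the product of the seven forms has non-zero integral if and only if $\lambda$ is algebraic (see \ref{PARSEVEN}). Thus $\lambda=\pi$ gives an explicit counterexample to both parts of Question~\ref{QMAIN}.

Beyond algebraic groups, injectivity remains the exception. Let $S_\lambda=\R^3\rtimes\R$, where $t\in\R$ acts by $\diag(e^t,e^{\lambda t},e^{-(1+\lambda)t})$, and let $\fs_\lambda$ be its Lie algebra.

\begin{theorem}\label{THMCOUNT}
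Up to isomorphism, only countably many unimodular real Lie algebras $\fg$ have injective $\chi_\fg$. For all other unimodular $\fg$, the volume class is annihilated by $\chi_\fg$, and by $\iota_G$ for every connected $G$ with Lie algebra $\fg$. This happens for the four-dimensional algebras $\fs_\lambda$, for all but countably many $\lambda$. In dimension at most three, $\chi_\fg$ is always injective.
\end{theorem}

Theorem~\ref{THMCOUNT} should be compared with Winkelmann's result that only countably many simply connected Lie groups contain a lattice \cite{Win97}.

There is also a consequence in which no cohomology appears. A subset $\Lambda\subset G$ is a {\em Delone set of finite local complexity} if $G=\Lambda C$ for some compact $C$, and $\Lambda^{-1}\Lambda$ meets every compact set in a finite set.

\begin{corollary}\label{CORDELONE}
A simply connected nilpotent Lie group contains a Delone set of finite local complexity if and only if its Lie algebra is defined over a number field. For all but countably many $\lambda$, the group $S_\lambda$ contains no such set.
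\end{corollary}

Machado \cite{Mac20} proved the same criterion for the existence of uniform approximate lattices in nilpotent groups. These are special Delone sets of finite local complexity, so the ``if'' part is contained in his theorem. The ``only if'' part shows that no approximate group structure is needed.

The proof of Theorem~\ref{THMMAIN} rests on three facts. Call a $\fg$-structure on a closed oriented manifold of dimension $\dim\fg$ {\em essential} if the volume class has non-zero integral over it.
\begin{enumerate}
\item For a number field $F\subset\R$, the multiplication map $F\otimes_\Q\R\to\R$ is the projection onto a direct factor. This makes $H^\bullet_c(G)$ a direct summand of the cohomology of a countable subgroup of $G$ (Proposition~\ref{PROPSPLIT}).
\item Every derivation of the field $\R$ deforms the structure constants of $\fg$ to first order. If $G$ is algebraic, every $\fg$-structure follows this deformation (Proposition~\ref{PROPDEFORM}).
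\item If $\fg$ is unimodular, an essential structure can follow only trivial deformations of $\fg$ (Key Lemma~\ref{KEYLEMMA}).
\end{enumerate}
Fact 1 gives injectivity. By Facts 2 and 3, an essential structure forces all the deformations coming from derivations to be trivial, and then $\fg$ descends to a number field (Lemma~\ref{LEMDESCENT}). For Theorem~\ref{THMCOUNT}, derivations are replaced by tangent vectors to a finite-dimensional moduli space.

The tools are classical. Fact 1 is a form of restriction of scalars. Abstract homomorphisms built from derivations appear in Borel and Tits \cite{BT73}. The deformation theory of Lie algebras is that of Nijenhuis and Richardson \cite{NR67}, and the moduli space is obtained by Kuranishi's method \cite{Kur65}. Our arguments need finite dimension. They do not decide the corresponding question for the Lie algebras of formal vector fields.

\section{Maurer--Cartan forms and duality}

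\begin{para}\label{PARMC}
Write $\fg=(\R^n,c)$, where $c\in\Hom(\Lambda^2\R^n,\R^n)$ is the bracket. Let $A$ be a finite-dimensional $\fg$-module. For a cochain $\eta\in C^k(\fg,A)$ and $\omega\in\Omega^1(M,\fg)$, put
\[ \eta(\omega)(v_1,\dots,v_k):=\eta(\omega(v_1),\dots,\omega(v_k)). \]
In this notation, $\omega$ is a $\fg$-structure if and only if
\begin{equation}\label{EQMC} \dd\omega+c(\omega)=0. \end{equation}
In that case $\dd_\omega=\dd+\omega$ is a flat connection on $M\times A$, and
\[ C^\bullet(\fg,A)\to(\Omega^\bullet(M,A),\dd_\omega),\qquad \eta\mapsto\eta(\omega), \]
is a morphism of complexes which respects wedge products. The volume class of $\fg$ is represented by $\det\in C^n(\fg,\R)$.
\end{para}

\begin{definition}
A $\fg$-structure $(M,\omega)$ is {\bf essential} if $M$ is a closed connected oriented $n$-manifold and $\int_M\det(\omega)\neq0$.
\end{definition}

For instance, if $\Gamma\subset G$ is a cocompact lattice, then $g^{-1}\dd g$ is an essential structure on $\Gamma\backslash G$.

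\begin{proposition}\label{PROPDUAL}
Let $\fg$ be unimodular and let $(M,\omega)$ be essential. Let $\eta\in C^k(\fg,A)$ be a cocycle such that $\eta(\omega)=\dd_\omega\alpha$ for some form $\alpha$. Then $\eta$ is a coboundary. It suffices here that $\omega$ and $\alpha$ are of class $C^1$.
\end{proposition}

\begin{proof}
Unimodularity says that the differential $C^{n-1}(\fg,\R)\to C^n(\fg,\R)$ is zero. Hence the wedge product identifies $C^{n-\bullet}(\fg,A^*)$, up to signs, with the dual of the complex $C^\bullet(\fg,A)$. If $\eta$ is not a coboundary, there is therefore a cocycle $\beta\in C^{n-k}(\fg,A^*)$ with $\eta\wedge\beta=\det$. Then
\[ \det(\omega)=\dd_\omega\alpha\wedge\beta(\omega)=\dd\bigl(\alpha\wedge\beta(\omega)\bigr), \]
which contradicts Stokes' theorem.
\end{proof}

\begin{para}\label{PARVANEST}
We use van Est's theorem in the following form (see \cite[Chapter IX]{BW00} and \cite{Sta78}). The complex of $G$-invariant forms on the contractible manifold $G/K$ computes $H^\bullet_c(G)$. Let $B$ be a connected manifold, $\rho:\pi_1(B)\to G$ a homomorphism, and $f:\widetilde B\to G/K$ a smooth $\rho$-equivariant map. For a closed invariant form $\eta$, the pull-back of $\iota_G[\eta]$ to $B$ is represented by $f^*\eta$.

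Let $v$ be an invariant volume form on $G/K$. If $G$ is unimodular, then $[v]\neq0$. Indeed, let $\theta$ be the pull-back of a volume form of $\mathrm{Lie}(K)$ under a $K$-equivariant projection $\fg\to\mathrm{Lie}(K)$. Each term of $\dd\theta$ has two horizontal factors. So $v=\dd\eta$, with $\eta$ invariant, would give $v\wedge\theta=\dd(\eta\wedge\theta)$ in $C^n(\fg,\R)$, which is impossible.
\end{para}

\begin{proposition}\label{PROPEQUIV}
Let $G$ be connected and unimodular. The following are equivalent:
\begin{enumerate}
\item there is an essential $\fg$-structure;
\item $\chi_\fg$ is injective;
\item $\chi_\fg[\det]\neq0$.
\end{enumerate}
They hold if $\iota_G[v]\neq0$, and in particular if $\iota_G$ is injective.
\end{proposition}

\begin{proof}
Proposition~\ref{PROPDUAL} with $A=\R$ shows that 1 implies 2, and 2 clearly implies 3. By Thom's theorem, the real homology of any space is spanned by images of fundamental classes of closed connected oriented smooth manifolds. Hence 3 implies 1.

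Suppose that $\iota_G[v]\neq0$. By Thom's theorem again, there are $B,\rho,f$ as in \ref{PARVANEST}, with $B$ closed and oriented of dimension $\dim G/K$, such that $\int_Bf^*v\neq0$. Put
\[ M:=\pi_1(B)\backslash\{(b,g)\in\widetilde B\times G\mid gK=f(b)\}. \]
This is a principal bundle over $B$ with compact connected structure group $K$, so it is a closed connected orientable $n$-manifold. It carries the $\fg$-structure $\omega=g^{-1}\dd g$. Integrating the invariant volume form of $G$ along the fibres of $G\to G/K$ gives a non-zero multiple of $v$. Therefore $\int_M\det(\omega)$ is a non-zero multiple of $\int_Bf^*v$.
\end{proof}

\section{Restriction of scalars}

This section contains the positive results. An {\em $F$-form} of a real Lie algebra $\fu$, for a subfield $F\subset\R$, is an $F$-subalgebra $\fu_F$ with $\fu_F\otimes_F\R=\fu$.

\begin{proposition}\label{PROPSPLIT}
Let $G=U\rtimes L$ be a connected Lie group, where $U$ is simply connected and nilpotent with Lie algebra $\fu$. Assume that $L$ has a cocompact lattice $\Gamma$ which preserves an $F$-form $\fu_F$ of $\fu$, for some number field $F\subset\R$. Then $\iota_G$ is injective.
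\end{proposition}

\begin{proof}
Let $\widetilde U$ be the simply connected group with Lie algebra
\[ \widetilde\fu:=\fu_F\otimes_\Q\R=\fu_F\otimes_F(F\otimes_\Q\R), \]
and let $U_F:=\exp(\fu_F)\subset\widetilde U$. The multiplication $F\otimes_\Q\R\to\R$ induces $\widetilde U\to U$. We obtain continuous homomorphisms
\[ U_F\rtimes\Gamma\longrightarrow\widetilde U\rtimes\Gamma\longrightarrow U\rtimes\Gamma\longrightarrow G, \]
where the first group is discrete. Pull-back along their composition factors through $\iota_G$. It is therefore enough to show that each of them induces an injection on continuous cohomology.

The space $G/(U\rtimes\Gamma)=L/\Gamma$ is compact and has a $G$-invariant probability measure. So $\R$ is a direct summand of the $G$-module $C(L/\Gamma)$. By Shapiro's lemma \cite[Chapter IX]{BW00}, the third homomorphism induces an injection.

Since $F|\Q$ is finite and separable, $F\otimes_\Q\R$ is a product of algebras $\R\times F'$, and the multiplication map is the first projection. As $\Gamma$ acts $F$-linearly, this gives a $\Gamma$-equivariant decomposition $\widetilde U=U\times U'$. The second homomorphism thus has a continuous section, and it induces an injection.

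The group $U_F$ is the group of rational points of $\widetilde U$, hence an increasing union of lattices \cite[Chapter II]{Rag72}. By Nomizu's theorem \cite{Nom54}, restriction from $H_c^\bullet(\widetilde U)=H^\bullet(\widetilde\fu)$ to each of these lattices is an isomorphism. Group homology commutes with increasing unions, and real cohomology is dual to real homology. So $H^\bullet_c(\widetilde U)\to H^\bullet(U_F)$ is an isomorphism. Comparing the Hochschild--Serre spectral sequences of the two extensions of $\Gamma$, we see that the first homomorphism induces an isomorphism.
\end{proof}

Let $\Ralg$ be the field of real algebraic numbers. For a real algebraic group $\mathbf L$, we denote the identity component of $\mathbf L(\R)$ by the corresponding italic letter $L$.

\begin{lemma}\label{LEMLATTICE}
Let $\mathbf L\subset\GL_N$ be a reductive real algebraic group. Then $L$ has a cocompact lattice. If $\mathbf L$ is defined over $\Ralg$, the lattice can be chosen inside $\GL_N(F)$ for a number field $F\subset\R$.
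\end{lemma}

\begin{proof}
The group $L$ is finitely covered by the product of a connected abelian group and a connected semisimple group. The latter has a cocompact lattice by Borel's theorem \cite{Bor63}. So $L$ has a cocompact lattice $\Gamma$, and $\Gamma$ is finitely presented.

If $\mathbf L$ is defined over $\Ralg$, so is the real algebraic set $\Hom(\Gamma,\mathbf L(\R))$. Its points with coordinates in $\Ralg$ are dense for the usual topology, by the Tarski--Seidenberg principle. By Weil's theorem \cite{Wei60}, every homomorphism $\Gamma\to L$ close enough to the inclusion maps $\Gamma$ isomorphically onto a cocompact lattice. Choose one with algebraic coordinates, and let $F$ be generated by these coordinates.
\end{proof}

\begin{proposition}\label{PROPINJ}
Let $\mathbf G$ be a real linear algebraic group whose Lie algebra $\fg$ is defined over a number field. Then $\iota_G$ is injective.
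\end{proposition}

\begin{proof}
We verify the hypothesis of Proposition~\ref{PROPSPLIT}. We may assume that $\mathbf G$ is connected, and we fix an $\Ralg$-form of $\fg$. Recall Mostow's theorem \cite{Mos56}: over any field of characteristic zero, Levi subgroups exist and are conjugate under the rational points of the unipotent radical. Write $\mathbf G=\mathbf U\rtimes\mathbf L$ accordingly.

The nilradical of $\fg$ is $\fn=\fu\oplus\fz$, where $\fz$ is the intersection of $\mathrm{Lie}(L)$ with the centre of $\fg$. Both $\fn$ and $[\fg,\fn]$ are defined over $\Ralg$, and $[\fg,\fn]\subset\fu$. We can thus choose a complement $\fu_1$ of $\fz$ in $\fn$ which contains $[\fg,\fn]$ and is defined over $\Ralg$. It is an ideal of $\fg$. The projection along $\fz$ is a $G$-equivariant isomorphism of Lie algebras $\fu_1\cong\fu$.

The image of $\mathbf G$ in $\GL(\fu_1)$ is connected and its Lie algebra is defined over $\Ralg$. So this image is itself defined over $\Ralg$. The image $\mathbf L'$ of $\mathbf L$ is a Levi subgroup of it. After conjugating $\mathbf L$ by an element of $U$, we may assume that $\mathbf L'$ is defined over $\Ralg$. By Lemma~\ref{LEMLATTICE}, there is a cocompact lattice $\Gamma'\subset L'$ which preserves a form of $\fu_1$ over a number field.

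Finally, $\mathbf L$ is an almost direct product $\mathbf L_1\mathbf L_2$ of reductive groups, where $\mathbf L_1\to\mathbf L'$ is an isogeny and $\mathbf L_2$ acts trivially on $\fu_1$. Let $\Gamma$ be the product of the preimage of $\Gamma'$ in $L_1$ with any cocompact lattice of $L_2$. This is a cocompact lattice of $L$ with the required property.
\end{proof}

\section{Delone sets}

For solvable groups, a Delone set of finite local complexity can take the place of a lattice. The averaging used below is familiar from the theory of aperiodic tilings, cf.\ \cite{BlW92}.

\begin{proposition}\label{PROPDELONE}
Let $G$ be a connected solvable Lie group which contains a Delone set $\Lambda$ of finite local complexity. Then $\iota_G$ is injective.
\end{proposition}

\begin{proof}
We use homogeneous cochains, that is, functions on $G^{k+1}$ invariant under simultaneous left translation. Let $G=\Lambda C$ with $C$ compact. Choose a continuous function $\psi\geq0$ of compact support with $\psi=1$ on $C$. For $g\in G$, define a finitely supported probability measure on $\Lambda$ by
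\[ \mu_g:=\sum_{a\in\Lambda}\varphi_a(g)\,\delta_a,\qquad \varphi_a(g):=\frac{\psi(a^{-1}g)}{\sum_{b\in\Lambda}\psi(b^{-1}g)}. \]
Extend functions on powers of $G$ multilinearly to finitely supported measures, and put
\begin{align*}
(Pf)(g_0,\dots,g_k)&:=f(\mu_{g_0},\dots,\mu_{g_k}),\\
(hf)(g_0,\dots,g_k)&:=\sum_{j=0}^k(-1)^jf(g_0,\dots,g_j,\mu_{g_j},\dots,\mu_{g_k}).
\end{align*}
Then $P$ commutes with the coboundary $\dd$, and $\dd h+h\dd=P-1$. Since $G^\delta$ is solvable, there is a right-invariant mean $m$ on the bounded functions on $G$. Whenever the function of $x$ below is bounded, put
\[ (Af)(g_0,\dots,g_k):=m\bigl(x\mapsto f(xg_0,\dots,xg_k)\bigr). \]
The operator $A$ commutes with $\dd$, produces invariant functions, and fixes invariant functions.

Let $f$ be any invariant cochain, and let the $g_i$ range over a compact set. The supports of the measures $\mu_{xg_i}$ lie in $\Lambda\cap xQ$, for a compact set $Q$ independent of $x$. The set $\Lambda^{-1}\Lambda\cap Q^{-1}Q$ is finite. Hence the sets $\Lambda\cap xQ$ have bounded cardinality, and $f$ takes only finitely many values on tuples contained in one of them. The functions $g\mapsto\varphi_a(xg)$ are equicontinuous, uniformly in $a$ and $x$, because $\psi$ is uniformly continuous and the denominators are at least $1$. It follows that $APf$ is defined and {\em continuous}.

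If $f$ is itself continuous, then $Ahf$ is defined and continuous for the same reasons, together with the uniform continuity of $f$ on compact sets. In this case $APf-f=\dd Ahf+Ah\dd f$. So $AP$ induces a left inverse of $\iota_G$.
\end{proof}

The converse direction of Corollary~\ref{CORDELONE} is the usual cut-and-project construction, cf.\ \cite{Mac20}.

\begin{lemma}\label{LEMMODEL}
Let $U$ be a simply connected nilpotent Lie group whose Lie algebra is defined over a number field. Then $U$ contains a Delone set of finite local complexity.
\end{lemma}

\begin{proof}
In the notation of the proof of Proposition~\ref{PROPSPLIT}, the group $\widetilde U=U\times U'$ has a cocompact lattice $\Delta$. Write $\widetilde U=\Delta\,(C\times C')$ with $C,C'$ compact, and let $\Lambda$ be the projection of $\Delta\cap(U\times C'^{-1})$ to $U$. Decomposing the elements $(g,1)$ shows that $U=\Lambda C$. The set $\Lambda^{-1}\Lambda$ lies in the projection of $\Delta\cap(U\times C'C'^{-1})$. This projection meets compact sets in finite sets, because $\Delta$ is discrete.
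\end{proof}

\section{Derivations of the real numbers}

\begin{para}\label{PARORBIT}
The group $\GL_n(\R)$ acts on $\mathcal V:=\Hom(\Lambda^2\R^n,\R^n)$. The orbit of a Lie bracket $c$ is its isomorphism class. The tangent space $\gl_n(\R)\cdot c$ of this orbit is the space of coboundaries in $C^2(\fg,\fg)$.

If a path in $\mathcal V$ satisfies $\dot c_t=\xi_t\cdot c_t$ for a continuous path $\xi_t$ in $\gl_n(\R)$, then it stays in one orbit. Indeed $c_t=g_t\cdot c_0$, where $\dot g_t=\xi_tg_t$ and $g_0=1$.
\end{para}

By a derivation of $\R$ we mean an additive map $D:\R\to\R$ with $D(ab)=aDb+bDa$. We apply derivations to vectors and matrices entry by entry. Every derivation of a subfield of $\R$ extends to $\R$.

\begin{lemma}\label{LEMDESCENT}
Let $c\in\mathcal V$. If $Dc\in\gl_n(\R)\cdot c$ for every derivation $D$ of $\R$, then the orbit of $c$ contains a point with algebraic coordinates.
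\end{lemma}

\begin{proof}
Let $F\subset\R$ be the field generated by the coordinates of $c$. Write $F=\Q(u_1,\dots,u_r,\theta)$, where $u=(u_1,\dots,u_r)$ is a transcendence basis. Let $p\in\Q[X_1,\dots,X_r,Y]$ be such that $p(u,Y)$ is a minimal polynomial of $\theta$ over $\Q(u)$. Since $\theta$ is a simple root, there is a germ of an analytic function $\theta(x)$ at $u\in\R^r$ with $\theta(u)=\theta$ and $p(x,\theta(x))=0$.

No non-zero rational polynomial vanishes at $u$. So $u_i\mapsto x_i$, $\theta\mapsto\theta(x)$ defines a ring homomorphism $a\mapsto a(x)$ from $F$ to the analytic germs at $u$, and $a(u)=a$. Let $D_i$ be the derivation of $F$ with $D_iu_j=\delta_{ij}$. Derivations extend uniquely along finite separable extensions, so $(D_ia)(x)=\partial a(x)/\partial x_i$.

By assumption, the linear system $D_ic=\xi_i\cdot c$ has a real solution $\xi_i$. Its coefficients lie in $F$, so it has a solution $\xi_i\in\gl_n(F)$. We obtain
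\[ \frac{\partial c(x)}{\partial x_i}=\xi_i(x)\cdot c(x) \]
on a ball around $u$. By \ref{PARORBIT}, all the $c(x)$ lie in the orbit of $c$. For rational $x$ close to $u$, the number $\theta(x)$ is algebraic, and hence so are the coordinates of $c(x)$.
\end{proof}

\begin{definition}\label{DEFDEFORM}
Let $\omega$ be a $\fg$-structure on $M$, and let $\R[\eps]$ be the ring of dual numbers. A {\bf first order deformation} of $(c,\omega)$ is a pair $(\dot c,\dot\omega)\in\mathcal V\times\Omega^1(M,\R^n)$ such that $c+\eps\dot c$ and $\omega+\eps\dot\omega$ satisfy the Jacobi identity and equation {\rm(\ref{EQMC})} over $\R[\eps]$.
\end{definition}

\begin{proposition}\label{PROPDEFORM}
Let $\fg=(\R^n,c)$ be the Lie algebra of a real linear algebraic group. Let $\omega$ be a $\fg$-structure on a connected manifold $M$, and let $D$ be a derivation of $\R$. Then $(c,\omega)$ has a first order deformation of the form $(Dc,\dot\omega)$.
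\end{proposition}

\begin{proof}
Let $\mathbf G\subset\GL_N$ be the algebraic group, and let $X_1,\dots,X_n$ be a basis of $\fg\subset\gl_N(\R)$ with structure constants $c$. The map
\[ \phi:\R\to\R[\eps],\qquad a\mapsto a+\eps Da, \]
is a ring homomorphism. Base change along $\phi$ gives a smooth group scheme $\mathbf G_\phi\subset\GL_N$ over $\R[\eps]$. Its equations are obtained by applying $\phi$ to the coefficients of the equations of $\mathbf G$. Put
\[ E:=\mathbf G_\phi(\R[\eps])\subset\GL_N(\R[\eps]). \]
For the usual topology of $\R[\eps]=\R\oplus\R\eps$, this is a closed subgroup, hence a Lie group. Its Lie algebra is $\mathrm{Lie}(\mathbf G_\phi)$, the free $\R[\eps]$-module on the matrices $\phi(X_i)$. In this basis the structure constants are $\phi(c)=c+\eps Dc$.

Reduction modulo $\eps$ is a homomorphism of Lie groups $q:E\to\mathbf G(\R)$, whose kernel is the vector group $1+\eps\fg$. Applying $\phi$ to the matrix entries gives a homomorphism of abstract groups $s:\mathbf G(\R)\to E$ with $qs=\mathrm{id}$.

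The structure $\omega$ has a holonomy $\rho:\pi_1(M)\to G$ and a $\rho$-equivariant developing map $f:\widetilde M\to G$ with $f^{-1}\dd f=\omega$. Let $\pi_1(M)$ act on $E$ by left multiplication through $s\rho$. Then
\[ \pi_1(M)\backslash\{(x,e)\in\widetilde M\times E\mid q(e)=f(x)\}\longrightarrow M \]
is a smooth fibre bundle with contractible fibres, so it has a smooth section. This section is an $s\rho$-equivariant lift $\widetilde f:\widetilde M\to E$ of $f$. The form $\widetilde f^{-1}\dd\widetilde f$ descends to $M$ and satisfies the Maurer--Cartan equation of $E$. In the basis $\phi(X_i)$ it has the shape $\omega+\eps\dot\omega$.
\end{proof}

\section{Proof of rigidity}

The following lemma is the link between essential structures and deformations.

\begin{keylemma}\label{KEYLEMMA}
Let $\fg=(\R^n,c)$ be unimodular and let $(M,\omega)$ be essential. Then every first order deformation $(\dot c,\dot\omega)$ of $(c,\omega)$ satisfies $\dot c\in\gl_n(\R)\cdot c$. It suffices that $\omega$ and $\dot\omega$ are of class $C^1$.
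\end{keylemma}

\begin{proof}
The coefficient of $\eps$ in the Jacobi identity says that $\dot c$ is a cocycle in $C^2(\fg,\fg)$. The coefficient of $\eps$ in (\ref{EQMC}) says that
\[ \dot c(\omega)=-\dd_\omega\dot\omega . \]
By Proposition~\ref{PROPDUAL}, applied to the adjoint module, $\dot c$ is a coboundary.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{THMMAIN}]\label{PROOFMAIN}
Assume Condition 1. Then Condition 2 holds by Proposition~\ref{PROPINJ}. To obtain Condition 3, let $\mathbf G$ act on the additive group $\mathbf G_a$ through $(\det\Ad)^{-1}$, and put $\mathbf G':=\mathbf G_a\rtimes\mathbf G$. Its Lie algebra $\fg'$ is unimodular and defined over a number field. By Propositions~\ref{PROPINJ} and \ref{PROPEQUIV}, the map $\chi_{\fg'}$ is injective. The projection $\fg'\to\fg$ has a section, so $H^\bullet(\fg)\to H^\bullet(\fg')$ is injective. As $\fg'$-structures project to $\fg$-structures, $\chi_\fg$ is injective.

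Now let $G$ be unimodular, and suppose that $\iota_G$ or $\chi_\fg$ does not annihilate the volume class. By Proposition~\ref{PROPEQUIV}, there is an essential $\fg$-structure. Proposition~\ref{PROPDEFORM} and Key Lemma~\ref{KEYLEMMA} give $Dc\in\gl_n(\R)\cdot c$ for every derivation $D$. By Lemma~\ref{LEMDESCENT}, Condition 1 holds. The remaining assertions follow.
\end{proof}

\begin{para}\label{PARSEVEN}
Let $(a_1,a_2,a_3)=(1,\lambda,-1-\lambda)$. Up to the signs of the $\beta_i$, the system (\ref{EQSEVEN}) is the Maurer--Cartan equation of the nilpotent Lie algebra $\fg$ with basis $x_i,y_i,z$ and brackets
\[ [x_{i+1},x_{i+2}]=y_i,\qquad [x_i,y_i]=a_iz, \]
all other brackets of basis vectors being zero. The Jacobi identity amounts to $a_1+a_2+a_3=0$. On the three-dimensional space $\fg/[\fg,\fg]$ we have
\[ [u,[u',u'']]=\det(Tu,u',u'')\,z,\qquad T=\diag(a_1,a_2,a_3). \]
So $\fg$ determines the endomorphism $T$ up to a scalar. If $\fg$ is defined over a number field, then so is a non-zero multiple of $T$, and the ratio $\lambda$ of two of its eigenvalues is algebraic. The converse is clear. The claim in the introduction now follows from Theorem~\ref{THMMAIN} and Proposition~\ref{PROPEQUIV}.
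\end{para}

For Lie algebras which are not algebraic, Proposition~\ref{PROPDEFORM} is not available. We use instead the following statement, which is proved at the end of this section.

\begin{proposition}\label{PROPCOUNT}
Let $M$ be a closed connected oriented $n$-manifold. Up to isomorphism, only countably many unimodular Lie algebras have an essential structure on $M$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{THMCOUNT}]
There are countably many closed smooth manifolds up to diffeomorphism. So the first two assertions follow from Propositions~\ref{PROPCOUNT} and \ref{PROPEQUIV}. The algebra $\fs_\lambda$ is unimodular, and it determines the triple $(1,\lambda,-1-\lambda)$ up to order and a common factor. Each isomorphism class therefore occurs for finitely many $\lambda$ only, which gives the third assertion.

Let $\dim\fg\leq3$. If $\fg$ is unimodular, it is abelian, or the Heisenberg algebra, or one of $\mathfrak e(2)$, $\mathfrak e(1,1)$, $\mathfrak{sl}_2(\R)$, $\mathfrak{su}(2)$. Each of these is the Lie algebra of a group with a cocompact lattice, so Proposition~\ref{PROPEQUIV} applies. Otherwise $\fg=\R^k\rtimes_T\R$ with $k\leq2$ and $\tr T\neq0$. Then restriction to the abelian subalgebra $\mathfrak a=\ker T\oplus\R$ is an isomorphism on cohomology. Every $\mathfrak a$-structure is a $\fg$-structure, so $\chi_\fg$ is injective because $\chi_{\mathfrak a}$ is.
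\end{proof}

\begin{proof}[Proof of Corollary~\ref{CORDELONE}]
If one of the groups in question contains a Delone set of finite local complexity, then $\iota_G$ is injective by Proposition~\ref{PROPDELONE}. Now apply Theorem~\ref{THMMAIN} in the nilpotent case, and Theorem~\ref{THMCOUNT} to $S_\lambda$. The converse in the nilpotent case is Lemma~\ref{LEMMODEL}.
\end{proof}

\begin{remark}
Theorem~\ref{THMMAIN} is false without the assumption that $G$ is algebraic. Let $a\neq1$ and $b$ be positive algebraic numbers, and let $\lambda=\log b/\log a$. Proposition~\ref{PROPSPLIT}, with $\Gamma=\Z\log a$, shows that $\iota_{S_\lambda}$ is injective. For $a=2$ and $b=3$, the number $\lambda$ is transcendental by the Gelfond--Schneider theorem, so $\fs_\lambda$ is not defined over a number field.
\end{remark}

We have not determined the countable set of Lie algebras in Theorem~\ref{THMCOUNT}. A first test case is:

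\begin{question}
Is $\chi_{\fs_\lambda}$ injective for $\lambda=\sqrt2$?
\end{question}

\begin{proof}[Proof of Proposition~\ref{PROPCOUNT}]
Fix a Riemannian metric on $M$ and an integer $s>n/2+2$. Let $W^k_s$ be the Sobolev space of $\R^n$-valued $k$-forms on $M$ with $s$ derivatives in $L^2$. Its elements are of class $C^2$. Let $\mathcal L\subset\mathcal V$ be the real algebraic set of unimodular Lie brackets. Let $\mathcal S\subset\mathcal L\times W^1_s$ be the set of pairs $(c,\omega)$ such that $\omega$ is a smooth essential structure for $c$. The space $\mathcal S$ is second countable. It is therefore enough to show that every $(c_0,\omega_0)\in\mathcal S$ has a neighbourhood in $\mathcal S$ whose image in $\mathcal L$ meets only countably many orbits.

Let $\dd_0$ be the differential $\dd_{\omega_0}$ for the adjoint module of $c_0$, and let $\dd_0^*$ be its formal adjoint. Consider the continuous polynomial map
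\[ \Phi:\mathcal V\times W^1_s\to W^2_{s-1}\times W^0_{s-1},\qquad \Phi(c,\omega):=\bigl(\dd\omega+c(\omega),\ \dd_0^*(\omega-\omega_0)\bigr), \]
and put $Z:=\Phi^{-1}(0)\cap(\mathcal L\times W^1_s)$.

{\em Step 1: reduction to $Z$.} For $(c,\omega)\in\mathcal V\times W^1_s$ and $\xi\in W^0_{s+1}$, write $\ad\xi=c(\xi,\cdot)$ and put
\[ \omega^\xi:=e^{-\ad\xi}\,\omega+\frac{1-e^{-\ad\xi}}{\ad\xi}\,\dd\xi\ \in W^1_s . \]
This depends smoothly on $(c,\omega,\xi)$. If $c$ is a Lie bracket, it is the gauge transform of $\omega$ by $\exp\xi$, so it satisfies (\ref{EQMC}) whenever $\omega$ does. The expression $\dd_0^*(\omega^\xi-\omega_0)$ takes values in the $L^2$-orthogonal complement of $\ker\dd_0$. Its derivative with respect to $\xi$ at $(c_0,\omega_0,0)$ is the Laplacian $\dd_0^*\dd_0$. This is an isomorphism between the orthogonal complements of $\ker\dd_0$ in $W^0_{s+1}$ and in $W^0_{s-1}$.

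By the implicit function theorem, there is a continuous function $\xi=\xi(c,\omega)$ near $(c_0,\omega_0)$, vanishing at that point, with $\dd_0^*(\omega^\xi-\omega_0)=0$. Thus every pair in $\mathcal S$ close to $(c_0,\omega_0)$ has the same bracket as a pair in $Z$ close to $(c_0,\omega_0)$.

{\em Step 2: near $(c_0,\omega_0)$, the set $Z$ is real analytic of finite dimension.} The derivative of $\Phi$ with respect to $\omega$ at this point is $(\dd_0,\dd_0^*)$, which has injective symbol. As $\mathcal V$ has finite dimension, the full derivative of $\Phi$ has finite-dimensional kernel and closed range. Let $\Pi$ be the orthogonal projection onto this range. By the analytic implicit function theorem, the zero set of $\Pi\Phi$ is, near $(c_0,\omega_0)$, a finite-dimensional analytic submanifold $N$. Inside $N$, the set $Z$ is cut out by the analytic function $\|\Phi\|^2$ and the equations of $\mathcal L$. We shrink $N$ so that $\int_M\det(\omega)\neq0$ on it.

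{\em Step 3: counting orbits.} The subsets of $Z\cap N$ on which $\dim(\gl_n(\R)\cdot c)$ takes a given value are semianalytic. Each is therefore a countable union of connected analytic submanifolds \cite[Section 2]{BM88}. Let $(c_t,\omega_t)$ be a smooth path in one of these submanifolds. At each time its derivative is a first order deformation of an essential structure. Key Lemma~\ref{KEYLEMMA} gives $\dot c_t\in\gl_n(\R)\cdot c_t$. The linear maps $\xi\mapsto\xi\cdot c_t$ have constant rank, so we can write $\dot c_t=\xi_t\cdot c_t$ with $\xi_t$ smooth in $t$. By \ref{PARORBIT}, the path $c_t$ stays in one orbit. Hence each of the countably many submanifolds maps into a single orbit.
\end{proof}

\end{document}
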